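# Maximal Leggett-Garg violations for cat-states evolving freely in a Kerr medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a coherent state evolving in an undriven Kerr medium violates the three- and four-time Leggett-Garg inequalities as strongly as quantum mechanics allows for two-outcome projective measurements. The measurements distinguish only macroscopic sectors of phase space. The three-time quantity comes arbitrarily close to the quantum bound $3/2$, whereas Thenabadu and Reid obtained $10/9$ for this medium and $\sqrt2$ for higher nonlinearities. The four-time quantity reaches the quantum bound $2\sqrt2$, with no signalling in time between any pair of measurements. If the intermediate measurement instead resolves the $M$ components of the cat-state, the Kerr medium gives the optimal value $3-2/M$, and every order of nonlinearity approaches the algebraic limit $3$. Corrections at finite amplitude are proved to be exponentially small in the photon number.

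## I. Introduction

A Schrödinger cat-state superposes states that differ macroscopically. It challenges the view that a large system always occupies one such state. Leggett and Garg made this view testable by adding the premise that the state can be found without altering the later dynamics [1]. The two premises, together called macro-realism, restrict the correlations between measurements at different times [2].

A simple source of cat-states is the interaction

$$H=\Omega\hat n^k,\qquad k\ge2, \tag{1}$$

which splits a coherent state into several coherent components [3]. The Kerr case $k=2$ has been realised with condensates and superconducting circuits [4,5]. Thenabadu and Reid proposed Leggett-Garg tests for this system [6]. Against a macro-realist bound of $1$, they found $10/9$ for $k=2$ and $\sqrt2$ for even $k>2$. They later obtained the value $2\sqrt2$ for a four-setting inequality using $k=4$, and identified this quartic interaction as the experimental obstacle [7].

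Other large violations use additional resources. Kerr evolution can be interleaved with displacement pulses to rotate a cat qubit [8]. Kofler and Brukner, who introduced coarse-grained measurements into this problem, used a Hamiltonian that directly couples two macroscopically distinct states [9]. Proposals for the harmonic oscillator come close to the quantum bound, but their measurements resolve the scale of the vacuum noise [10]. The algebraic limit is approached in large spins by resolving individual levels [11].

In this paper, we show that none of these resources is needed. We use one coherent state, free evolution under (1), and coarse measurements of phase. The results in the limit of large amplitude are:

| Test | Macro-realist bound | Ref. [6], $k=2$ | This paper, $k=2$ | Quantum bound |
|---|---|---|---|---|
| Three times, two outcomes $\pm1$ | $1$ | $10/9$ (with outcome values $0,\pm1$) | $\to3/2$ | $3/2$ |
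| Four times, two outcomes $\pm1$ | $2$ | not treated | $2\sqrt2$ | $2\sqrt2$ |
| Three times, $M$ outcomes at $t_2$ | $1$ | not treated | $3-2/M$ | $3-2/M$ |

The quantum bounds are known [12,13]. What is new, to our knowledge, is that an undriven Kerr medium reaches them with macroscopic measurements.

The first two rows are our main results and are derived in Section V. The simpler third row is treated in Section IV, together with all higher $k$, including the odd orders left open in Ref. [6]. Sections II and III set out the inequalities and the model. Sections VI and VII discuss experiments and loopholes.

## II. Leggett-Garg inequalities and their quantum bounds

Let $S_i\in[-1,1]$ be the value assigned to the outcome at time $t_i$. As in Ref. [6], the macroscopic states being distinguished may depend on $i$. Each moment $C_{ij}=\langle S_iS_j\rangle$ is found from runs with measurements at $t_i$ and $t_j$ only. Macro-realism implies [1,2]

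$$K_3=C_{12}+C_{23}-C_{13}\le1,\qquad K_4=C_{12}+C_{23}+C_{34}-C_{14}\le2. \tag{2}$$

Indeed, both expressions are affine in each predetermined value, so it suffices to check the values $\pm1$.

Consider first two-outcome projective measurements with values $\pm1$ on a state $|\psi\rangle$. Let $\hat S_i$ be the Heisenberg observable and put $|f_i\rangle=\hat S_i|\psi\rangle$. Summing over the projectors $(1\pm\hat S_i)/2$ gives

$$C_{ij}=\mathrm{Re}\langle f_i|f_j\rangle. \tag{3}$$

The known bounds [12] follow, since the $f_i$ are unit vectors:

$$K_3=\tfrac32-\tfrac12\|f_1-f_2+f_3\|^2\le\tfrac32,\qquad K_4\le\|f_1+f_3\|+\|f_3-f_1\|\le2\sqrt2. \tag{4}$$

Now suppose that $S_1=1$ by preparation, as in Ref. [6]. Because $S_2(1+S_3)\le1+S_3$,

$$K_3\le1+\langle S_3\rangle_{\rm m}-\langle S_3\rangle, \tag{5}$$

where the subscript denotes runs with a measurement at $t_2$. A violation of this kind therefore requires signalling in time [14], meaning that the earlier measurement changes the later statistics.

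If the measurement at $t_2$ has $M$ projectors $\Pi_j$, put $G=(1-\hat S_3)/2$. The Cauchy-Schwarz inequality gives $\langle G\rangle=\|\sum_jG^{1/2}\Pi_j\psi\|^2\le M\langle G\rangle_{\rm m}$. Since $\langle G\rangle\le1$, Eq. (5) yields

$$K_3\le3-2/M. \tag{6}$$

This is the witness bound of Schild and Emary [13], written in terms of $K_3$.

## III. Model

The mode starts in $|\alpha\rangle$, with $\alpha>0$, and evolves by $U(\tau)=e^{-i\tau\hat n^k}$, where $\tau=\Omega t$. Fix an even integer $N$, and let $R=e^{2\pi i\hat n/N}$. We use only times at which $e^{-i\tau n^k}$ has period $N$ in $n$. For $k=2$, these include all multiples of $\pi/N$. At such times [3,15],

$$U(\tau)=\sum_{j=0}^{N-1}c_jR^j,\qquad c_j=\frac1N\sum_{n=0}^{N-1}e^{-i\tau n^k-2\pi ijn/N}. \tag{7}$$

The state is thus a superposition of the coherent states $|\alpha e^{i\theta_j}\rangle$, with $\theta_j=2\pi j/N$. We call these angles *sites*.

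We divide phase space into $N$ sectors, with heterodyne measurement operators

$$E_j=\frac1\pi\int_{|\arg\beta-\theta_j|<\pi/N}|\beta\rangle\langle\beta|\,d^2\beta. \tag{8}$$

Two types of measurement are considered:

- A *two-outcome* measurement assigns a sign to each sector and reveals only that sign. Its Kraus operators are $A_\pm=E_\pm^{1/2}$, where $E_\pm$ is the sum of the $E_j$ with sign $\pm$.
- A *resolving* measurement records $j$ and re-prepares $|\alpha e^{i\theta_j}\rangle$.

The sectors do not depend on $\alpha$. As $\alpha\to\infty$ at fixed $N$, both measurements are arbitrarily coarse compared with the vacuum noise.

In this limit the system is described by orthonormal states $|\theta_j\rangle$, with initial state $|0\rangle$ at $\theta=0$. The operator $R$ shifts the sites by one step, and $E_j$ projects onto site $j$. We prove in the Appendix that every true moment differs from its value in this limiting model by at most

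$$14\sqrt{N\epsilon},\qquad \epsilon=\exp[-\alpha^2\sin^2(\pi/N)]. \tag{9}$$

Sections IV and V are exact calculations in the limiting model.

For $k=2$, one identity suffices. Write $|\theta\rangle=N^{-1/2}\sum_ne^{in\theta}|\tilde n\rangle$, with $n$ taken modulo $N$. Then $U|\tilde n\rangle=e^{-i\tau n^2}|\tilde n\rangle$. The operator $Z$ defined by $Z|\theta\rangle=e^{i\theta}|\theta\rangle$ lowers $n$ by one. Hence $U^\dagger Z^mU$ takes $|\widetilde{n+m}\rangle$ to $e^{-i\tau(2nm+m^2)}|\tilde n\rangle$, and so

$$U^\dagger(\tau)Z^mU(\tau)|\theta\rangle=e^{im\theta-i\tau m^2}\,|\theta-2m\tau\rangle. \tag{10}$$

Take $\theta=0$ and $\tau=\pi r/M$ in lowest terms. Equation (10) shows that the mean of $Z^m$ is $e^{i\pi rm}$ when $M$ divides $m$, and zero otherwise. The state therefore occupies the $M$ sites $\pi r+2\pi j/M$, each with probability $1/M$. This is the familiar fractional revival [15].

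## IV. Leggett-Garg violations for nonlinearity $k\ge2$: resolving measurements

We take $\tau_1=0$ and $\tau_3=\pi$, and make a resolving measurement at $\tau_2$. Since $n^k\equiv n\pmod 2$, the operator $U(\pi)$ is a rotation by $\pi$ for every $k$. Define $S_3=-1$ on the site $\pi$ and $S_3=+1$ elsewhere. With $S_1=1$, this gives $C_{13}=-1$.

Let $p_\theta=|\langle\theta|U(\tau_2)|0\rangle|^2$, and assign $S_2=+1$ to every occupied site, a labelling also used in Ref. [16]. Then $C_{12}=1$. A system re-prepared at $\theta$ reaches the site $\pi$ at the final time with probability

$$|\langle\pi|U(\pi)U^\dagger(\tau_2)|\theta\rangle|^2=|\langle0|U^\dagger(\tau_2)|\theta\rangle|^2=p_\theta .$$

Thus $C_{23}=1-2\sum_\theta p_\theta^2$, and

$$K_3=3-2\sum_\theta p_\theta^2. \tag{11}$$

For $k=2$, choose $\tau_2=\pi/M$ and $N=2M$, with $M\ge2$. There are $M$ equally likely outcomes, so that

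$$K_3=3-2/M. \tag{12}$$

The Kerr medium therefore saturates (6) for every $M$.

For general $k$, choose a prime $q>k$, and take $\tau_2=2\pi/q$ and $N=2q$. The occupied sites are among the angles $2\pi j/q$, with amplitudes $q^{-1}\sum_{n=0}^{q-1}e^{-2\pi i(n^k+jn)/q}$. Weil's theorem [17] states that $|\sum_{n=0}^{q-1}e^{2\pi ig(n)/q}|\le(k-1)\sqrt q$ for any polynomial $g$ of degree $k<q$ modulo $q$. It follows that $p_\theta\le(k-1)^2/q$, and

$$K_3\ge3-\frac{2(k-1)^2}{q}. \tag{13}$$

This tends to the algebraic limit for every $k\ge2$. Since $q$ is odd, the site $\pi$ is empty at $\tau_2$. The rule defining $S_3$ can therefore be used at all three times.

Values above $3/2$ rely on the intermediate measurement revealing more than the value of $S_2$ [11]. Whether such schemes should count as Leggett-Garg tests is disputed [18]. The tests of the next Section are free of this objection.

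## V. Leggett-Garg violations for nonlinearity $k=2$: two-outcome measurements

### Four times

We take $N=16$. Let $F(j)=+1$ if $j\bmod16$ lies in $\{0,\dots,7\}$, and $F(j)=-1$ otherwise. At time $\tau_i$, sector $j$ is given the sign $\sigma_iF(l_ij)$, as follows.

| $i$ | $\tau_i$ | $l_i$ | $\sigma_i$ | Occupied sites | $l_i^2\tau_i$ |
|---|---|---|---|---|---|
| 1 | $\pi/16$ | $4$ | $-1$ | multiples of $\pi/8$ | $\pi$ |
| 2 | $\pi/4$ | $1$ | $+1$ | multiples of $\pi/2$ | $\pi/4$ |
| 3 | $5\pi/8$ | $2$ | $+1$ | multiples of $\pi/4$ | $5\pi/2$ |
| 4 | $3\pi/4$ | $-1$ | $+1$ | multiples of $\pi/2$ | $3\pi/4$ |

The occupied sites are those of the unmeasured evolution, which is all that enters $f_i$ in Eq. (3).

On each occupied site, $l_i\theta_j$ is a multiple of $\pi/2$, and there $F(l_ij)=\cos l_i\theta_j+\sin l_i\theta_j$. The observable therefore acts on $U(\tau_i)|0\rangle$ as

$$\sigma_i\,(uZ^{l_i}+u^*Z^{-l_i}),\qquad u=(1-\mathrm i)/2 .$$

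The times have been chosen so that $2l_i\tau_i\equiv\pi/2\pmod{2\pi}$ in all four cases. Equation (10) then gives

$$|f_i\rangle=\sigma_ie^{-\mathrm il_i^2\tau_i}|v\rangle,\qquad |v\rangle=u|{-\pi/2}\rangle+u^*|\pi/2\rangle. \tag{14}$$

The four prefactors are $1$, $e^{-\mathrm i\pi/4}$, $e^{-\mathrm i\pi/2}$ and $e^{-3\mathrm i\pi/4}$, and $|v\rangle$ is normalised. By Eq. (3),

$$C_{ij}=\cos\frac{(j-i)\pi}{4},\qquad K_4=2\sqrt2. \tag{15}$$

The quantum bound is attained. The last three times alone give $K_3=\sqrt2$, the value for which Ref. [6] required $k>2$.

We next check for signalling. Without an earlier measurement, $\langle S_j\rangle=\langle0|f_j\rangle=0$. After a measurement at $\tau_i<\tau_j$, the mean becomes

$$\tfrac12\left(\langle0|\hat S_j|0\rangle+\langle v|\hat S_j|v\rangle\right).$$

Each set of occupied sites in the table is invariant under a quarter turn. The argument leading to (14) therefore also applies to the initial sites $\pm\pi/2$. It shows that $\hat S_j|v\rangle$ lies in the span of $|0\rangle$ and $|\pi\rangle$, which is orthogonal to $|v\rangle$.

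Every outcome thus has probability $1/2$, whether or not an earlier measurement is made. Unlike the violations of Ref. [6], which are subject to (5), this one involves no signalling between any pair of times.

### Three times

We now return to the arrangement of Ref. [6], with $\tau_1=0$ and $S_1=1$. Let $L$ be any of $2,6,10,\dots$, and set

$$N=4L,\qquad\tau_2=\pi/N,\qquad\tau_3=\pi-\pi/N .$$

Define the set of sectors

$$B=\{\,j:\ 0\le j<N/2,\ \ j\equiv0\text{ or }1\ (\mathrm{mod}\ 4)\,\}. \tag{16}$$

It consists of alternate pairs of sectors in one half-plane. We take $S_2=-1$ on $B$ and $S_2=+1$ elsewhere. We take $S_3=+1$ on the mirror image $-B$ and $S_3=-1$ elsewhere.

Let $\hat\Pi_2$ and $\hat\Pi_3$ be the Heisenberg projectors onto $B$ and $-B$. Substituting $\hat S_2=1-2\hat\Pi_2$ and $\hat S_3=2\hat\Pi_3-1$ in Eq. (3) gives

$$K_3=1-4w,\qquad w=\mathrm{Re}\langle0|\hat\Pi_2\hat\Pi_3|0\rangle. \tag{17}$$

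The projector onto $B$ is $\sum_mb_mZ^m$, where $b_m=N^{-1}\sum_{j\in B}e^{-2\pi ijm/N}$ and $m$ runs modulo $N$. The projector onto $-B$ is $\sum_mb_mZ^{-m}$. By Eq. (10),

$$\hat\Pi_2|0\rangle=\sum_mb_me^{-i\pi m^2/N}|{-\theta_m}\rangle,\qquad \hat\Pi_3|0\rangle=\sum_mb_m(-1)^me^{i\pi m^2/N}|{-\theta_m}\rangle .$$

Hence

$$w=\sum_{m=0}^{N-1}(-1)^m|b_m|^2\cos\frac{\pi m^2}{2L}. \tag{18}$$

The definition of $B$ gives

$$b_m=\frac{1+e^{-2\pi im/N}}{N}\sum_{r=0}^{L/2-1}e^{-2\pi irm/L}.$$

For even $m$, the geometric sum vanishes unless $L$ divides $m$. The weights $|b_m|^2$ at $m=0,L,2L,3L$ are $1/16$, $1/32$, $0$ and $1/32$. Because $L/2$ is odd, the cosine in (18) equals $-1$ at $m=L$ and $m=3L$. The even terms therefore cancel exactly.

For odd $m$,

$$|b_m|^2=\frac{\cos^2(\pi m/4L)}{4L^2\sin^2(\pi m/L)}. \tag{19}$$

Under $m\to m+L$, the angle $\pi m^2/2L$ changes by $\pi(m+L/2)$, which is a multiple of $2\pi$. The denominator of (19) is also unchanged. The four numerators at $m$, $m+L$, $m+2L$ and $m+3L$ sum to $2$. Grouping the terms in this way, we obtain

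$$K_3=1+\frac{2}{L^2}\sum_{\substack{0<m<L\\ m\ \rm odd}}\frac{\cos(\pi m^2/2L)}{\sin^2(\pi m/L)}. \tag{20}$$

For $L=2$, this equals $1+\sqrt2/4\approx1.354$. Here $B$ is a pair of adjacent sectors, which a threshold on a single quadrature can separate from the other sites. For $L=6$, $10$ and $14$, Eq. (20) gives $1.390$, $1.409$ and $1.421$. The last of these exceeds $\sqrt2$.

To find the limit, note that $B$ contains a quarter of the sites, so that $\sum_m|b_m|^2=1/4$. The even terms contribute $1/8$. The odd terms then give $\sum\sin^{-2}(\pi m/L)=L^2/4$, with $m$ ranging as in (20). Consequently,

$$\frac32-K_3=\frac{2}{L^2}\sum_{\substack{0<m<L\\ m\ \rm odd}}\frac{1-\cos(\pi m^2/2L)}{\sin^2(\pi m/L)}.$$

The summand is symmetric under $m\to L-m$. For $m\le L/2$, we use $\sin(\pi m/L)\ge2m/L$ and $1-\cos x\le\min(x,2)$ to find

$$\frac32-K_3\le\sum_{m\ge1}\min\left(\frac{\pi}{2L},\frac{2}{m^2}\right)\le\int_0^\infty\min\left(\frac{\pi}{2L},\frac2{x^2}\right)dx=2\sqrt{\frac\pi L}.$$

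Including the finite-amplitude error (9) for each of the three moments,

$$K_3\ge\frac32-2\sqrt{\frac\pi L}-84\sqrt L\,\exp\left[-\frac{\alpha^2}{2}\sin^2\frac{\pi}{4L}\right]. \tag{21}$$

Thus, for any $\delta>0$, there is a fixed set of sectors for which $K_3>3/2-\delta$ at all sufficiently large $\alpha$. By Eq. (4), no two-outcome projective test with values $\pm1$ can do better than $3/2$.

## VI. Experimental strategy

All the times above lie in $0\le t\le\pi/\Omega$, the interval over which collapse and revival were observed in Ref. [5]. The later measurement of each pair may be destructive, and requires only that heterodyne data be sorted into sectors.

The earlier two-outcome measurement is more demanding, because it must preserve the coherence between sectors of equal sign. It can be replaced by the measure-and-re-prepare procedure of Ref. [6]. One finds the sign destructively and then prepares the corresponding projected cat-state, which gives the same limiting statistics. For the four-time test, Eq. (9) gives

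$$K_4\ge2\sqrt2-224\,e^{-\frac12\alpha^2\sin^2(\pi/16)} .$$

A violation is therefore guaranteed for $\alpha\ge18$. This condition is sufficient, and we have not optimised it.

The test of Section IV needs only coherent states to be prepared, and it works at small amplitude. Take $k=2$, $\tau_2=2\pi/3$ and $\tau_3=\pi$. At $\tau_2$, assign $S_2=1$ and re-prepare the nearest of the three states $|\alpha e^{2\pi ij/3}\rangle$. Let $S_3$ be the sign of $\hat x=(\hat a+\hat a^\dagger)/\sqrt2$.

Then $C_{12}=1$ and $C_{13}=-\mathrm{erf}(\sqrt2\alpha)$. Each re-prepared state evolves into a superposition of $|{-\alpha}\rangle$ and $|\alpha e^{\pm i\pi/3}\rangle$, with coefficients of modulus $1/\sqrt3$. Each of the last two components has probability $\frac12\mathrm{erfc}(\alpha/\sqrt2)$ of giving $x<0$. Applying the triangle inequality to the part of the state with $x<0$ gives

$$K_3\ge2+\mathrm{erf}(\sqrt2\alpha)-\frac23\left[1+\sqrt{2\,\mathrm{erfc}(\alpha/\sqrt2)}\right]^2. \tag{22}$$

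This bound exceeds $1.87$ at $\alpha=2$, the amplitude used in Ref. [5], and exceeds $2.23$ at $\alpha=3$.

## VII. Conclusion

In the macroscopic limit, free Kerr evolution of a coherent state attains the four-time quantum bound and approaches the three-time bound arbitrarily closely. Higher nonlinearities and control pulses therefore cannot increase either optimum. We have not determined whether $3/2$ is attained with finitely many sectors, or what is possible for inequalities with five or more times.

The usual loophole remains, since a macro-realist may attribute a violation to a clumsy measurement [19]. Thenabadu and Reid noted in particular that a microscopic error in re-preparation might grow into a macroscopic one [6]. The proof in the Appendix applies to any state, pure or mixed, that is concentrated in one sector. Quantum mechanics thus predicts the same sector statistics for all such states, and control runs can test this. Such runs constrain the loophole but do not close it for all hidden-variable theories.

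Finally, our calculations assume no loss and exact timing. As for other Kerr cat-state proposals, both requirements become more severe as $\alpha$ grows [20].

## Appendix

### Error at finite amplitude

Let the initial state $\rho$ satisfy $\mathrm{Tr}(\rho E_0)\ge1-\epsilon$, with $\epsilon<1$. For a resolving measurement, take the re-prepared state to be $R^j\rho R^{-j}$.

For a coherent state, the heterodyne density is $\pi^{-1}e^{-|\beta-\alpha|^2}$. Sector $0$ contains the disc of radius $\alpha\sin(\pi/N)$ about $\alpha$, which gives the value of $\epsilon$ in Eq. (9). For a displaced thermal state with occupation $n_{\rm th}$, the exponent is divided by $1+n_{\rm th}$.

Let $|\chi\rangle$ purify $\rho$, and put $\eta=\sqrt{N\epsilon}$. Define a linear map $T$ on the limiting model by $T|\theta_j\rangle=R^j|\chi\rangle$. By Eq. (7), $UT=TU$ exactly, where we use the same symbol for the evolution in both spaces. Since $E_j=R^jE_0R^{-j}$, the state $R^j|\chi\rangle$ is found in sector $j$ with probability at least $1-\epsilon$.

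Suppose that sector $j$ has sign $+$. Then $\|A_-R^j\chi\|^2\le\epsilon$. Also $\|(1-A_+)R^j\chi\|^2\le\epsilon$, because $(1-\sqrt x)^2\le1-x$ on $[0,1]$. The case of sign $-$ is symmetric. Let $\Pi_\pm$ be the limiting projectors. Each of the $N$ columns of $A_\pm T-T\Pi_\pm$ has norm at most $\sqrt\epsilon$, so that

$$\|A_\pm T-T\Pi_\pm\|\le\eta. \tag{23}$$

Next, define two isometries:

$$J|\xi\rangle=\sum_j|j\rangle\otimes E_j^{1/2}|\xi\rangle,\qquad T'|\theta_j\rangle=|j\rangle\otimes\frac{E_j^{1/2}R^j|\chi\rangle}{\|E_j^{1/2}R^j\chi\|}.$$

The unit vectors $JT|\theta_j\rangle$ and $T'|\theta_j\rangle$ have a real overlap of at least $\sqrt{1-\epsilon}$. Their squared distance is therefore at most $2\epsilon$. It follows that, for every vector $y$,

$$\|JT-T'\|\le\sqrt2\,\eta,\qquad\big|\,\|Ty\|-\|y\|\,\big|\le\sqrt2\,\eta\,\|y\|. \tag{24}$$

For two successive two-outcome measurements, with evolutions $U$ and $U'$, the true and limiting probabilities are

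$$p_{ab}=\|A_bU'A_aUT|0\rangle\|^2,\qquad p^0_{ab}=\|\Pi_bU'\Pi_aU|0\rangle\|^2 .$$

We move $T$ to the left, using (23) twice, and then apply (24). This gives $|\sqrt{p_{ab}}-\sqrt{p^0_{ab}}|\le(2+\sqrt2)\eta$. The square roots of four probabilities that sum to $1$ add up to at most $2$. Hence

$$\sum_{a,b}|p_{ab}-p^0_{ab}|\le4(2+\sqrt2)\eta<14\eta. \tag{25}$$

A single measurement is a special case.

For a resolving measurement, the true and limiting sector probabilities are obtained by measuring $|j\rangle$ in the unit vectors $JTU|\theta\rangle$ and $T'U|\theta\rangle$. By (24), these distributions differ by at most $2\sqrt2\,\eta$ in $\ell^1$ norm. Two stages give at most $4\sqrt2\,\eta<14\eta$. Since $|S_iS_j|\le1$, Eq. (9) holds for both types of measurement.
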